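\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimally inflected real hyperelliptic curves]{The minimal number of real inflection points on a real hyperelliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a real hyperelliptic curve of genus $g$ with $n$ ovals and a real ramification point, and let $D$ be its $g^1_2$. Biswas, Cotterill and Garay L\'opez showed that for $k>g$ the series $|kD|$ has at least $g(g+1)n$ real inflection points. We prove that the exact minimum is $g(g+1)n$ when $g$ is even and $(g(g+1)+2(k-g))n$ when $g$ is odd. We also find the minimum for curves without real ramification points, and we obtain sharp bounds for complete series that are not multiples of $D$.

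The lower bounds come from following the signature of a Hankel form along an oval. The extremal curves come from explicit degenerations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since Hermite and Sylvester, real solutions of algebraic equations have been counted by means of {\it signatures} of quadratic forms. A form that depends on a parameter, and has different signatures at the two ends of an interval, must degenerate in between. This mechanism underlies Sturm's oscillation theory, which Arnold \cite{A} recast in terms of the Maslov index. It is natural to try it on the inflection points of a linear series on a real curve. Pl\"ucker's formula counts these over $\C$, but the number of real ones varies with the curve and the series.

\medskip
In genus one the real count was found by Garay L\'opez \cite[Thm 3.2.5]{G}; see also \cite[\S 6]{BCG}. A complete real series of degree $d\geq2$ has exactly $d$ inflection points on each real component where its degree is congruent to $d$ modulo $2$, and none on any other component.

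\medskip
Biswas, Cotterill and Garay L\'opez \cite{BCG} went on to the multiples $|kD|$ of the $g^1_2$ on a real hyperelliptic curve of genus $g$ with $n$ real components. They work with a model that has a real branch point. For $k>g$ they show that every ramification point has weight $\binom{g+1}{2}$, and deduce that there are at least $g(g+1)n$ real inflection points \cite[Thm 2]{BCG}. For curves close to a chain of elliptic curves, they reduce the count of the remaining points to a question about incomplete series in genus one, which is pursued in \cite{CG}. Cotterill, Darago and Han \cite{CDH} later gave a quadratically enriched Pl\"ucker formula for $|kD|$. Its global class is hyperbolic, so it forces no further real points.

\medskip
In this paper we determine the optimal lower bound, for every $k>g$ and every number of real branch points.

\medskip
Our conventions are as follows. A {\it real hyperelliptic curve} is a smooth projective real curve $X$ of genus $g\geq1$ with $X(\R)\neq\emptyset$, together with a real double cover $\pi:X\to\mathbb{P}^1$. We write $D$ for a real fibre of $\pi$. The $n(X)$ components of $X(\R)$ are called {\it ovals}. Inflection points are counted with their weights unless they are said to be distinct.

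\medskip
Our first result says that the bound of \cite{BCG} is optimal precisely in even genus. The inequality comes from {\bf Theorem~\ref{lower}} and the examples from {\bf Theorem~\ref{sharp}}.

\begin{theorem}\label{A}
Let $k>g\geq1$ and $1\leq n\leq g+1$. Among real hyperelliptic curves of genus $g$ with $n$ ovals and a real ramification point, the minimal number of real inflection points of $|kD|$ is
\[
\begin{cases}
g(g+1)\,n&\text{if $g$ is even,}\\
\bigl(g(g+1)+2(k-g)\bigr)\,n&\text{if $g$ is odd.}
\end{cases}
\]
When $g$ is odd, every oval of every such curve contains at least $2(k-g)$ distinct inflection points at which $\pi$ is unramified.
\end{theorem}

The same two theorems apply to other complete series, and they extend the parity rule of \cite{G} to all genera.

\begin{theorem}\label{B}
Let $X$ be a real hyperelliptic curve with a real ramification point, and let $L$ be a real line bundle with $N=h^0(L)\geq1$. Every oval on which the degree of $L$ is congruent to $N$ modulo $2$ contains at least $N$ inflection points of $|L|$.

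Conversely, prescribe $g\geq 1$, a number of ovals $1\leq n\leq g+1$, a degree $d>g$, and parities on the ovals whose sum is congruent to $d$. Then some such pair $(X,L)$, with $N=d-g+1$, has exactly $N$ inflection points on each of these ovals and none on the others.
\end{theorem}

Curves without real ramification points behave quite differently. They are treated in {\bf Propositions~\ref{forced}, \ref{evengenus} and \ref{oddgenus}}, with the following outcome.

\begin{theorem}\label{C}
Consider real hyperelliptic curves of genus $g$ with no real ramification point.
\begin{enumerate}
\item For $k>g$, the minimal number of real inflection points of $|kD|$ is $2(2k-g+1)$ if $g$ is odd and $k=g+1$, or if $g=1$ and $k$ is even. In all other cases it is $0$.
\item Let $g\geq2$ and $d\geq2g+4$, and prescribe parities on the ovals whose sum is congruent to $d$. The minimal number of real inflection points of a complete real series of degree $d$ with these parities is $1$ if $gd$ is odd, and $0$ otherwise.
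\end{enumerate}
\end{theorem}

The paper is organized as follows. Section~\ref{Facts} puts complete series in a normal form and computes their weights at the ramification points. Section~\ref{Hankel} writes the Wronskian as the determinant of a Hankel form. For $|kD|$ this determinant appears in the work of Cantor \cite{Ca} and in \cite[\S3]{BCG}; what we exploit is the signature of the form. Section~\ref{Lower} proves the lower bounds, and Section~\ref{Construction} shows that curves with small ovals attain them. Section~\ref{Unramified} deals with curves that have no real ramification point.

\section{Basic facts and notation}\label{Facts}

Choose a real coordinate $x$ on $\mathbb{P}^1$ for which $\infty$ is not a branch point. Then $X$ is given by $y^2=f(x)$ with $f\in\R[x]$ separable of degree $2g+2$, and we take $D=\pi^*(\infty)$. We write $\iota$ for the hyperelliptic involution and $R_\pi$ for the ramification divisor. The space of real polynomials of degree at most $j$ is $\PP_j$, with $\PP_j=0$ for $j<0$. For a real line bundle $L$ and an oval $O$, let $c_O(L)\in\{0,1\}$ be the parity of the degree on $O$ of a real divisor representing $L$; see \cite{GH}.

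\medskip
If $f$ has $2n>0$ real roots, there are $n$ ovals. Each lies over a closed arc of $\R\mathbb{P}^1$, contains two ramification points, and has $c_O(D)=0$. If $f$ has no real root, there is one oval when $g$ is even. When $g$ is odd there are two; each maps bijectively to $\R\mathbb{P}^1$ and has $c_O(D)=1$.

\medskip
Let $N=h^0(L)\geq1$. The {\it weight} of a point with vanishing sequence $o_0<\dots<o_{N-1}$ is $\sum_j(o_j-j)$. It equals the order of the Wronskian of a basis, written in a local coordinate and a local trivialization. The weights form the {\it inflection divisor} $\Inf|L|$, of degree $gN^2$ when $L$ is non-special. We write $\deg_O\Inf|L|$ for the total weight on $O$.

\medskip
We will often use {\it semicontinuity} in the following form. Suppose that holomorphic sections of a line bundle near a circle converge uniformly to a nonzero section. By Hurwitz's theorem, they eventually have at most as many zeros on the circle as the limit, counted with multiplicity.

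\medskip
Let $a\geq0$ be the largest integer for which $L(-aD)$ has a nonzero section, and let $E$ be the divisor of a real one. Then $E$ contains no fibre of $\pi$, and $\deg E\leq g+1$ by Riemann--Roch. Put
\[
\delta=\delta(L):=g+1-\deg E\in\{0,\dots,g+1\}.
\]
Thus $\delta=g+1$ exactly when $L$ is a multiple of $D$. We may assume $\infty\notin\pi(E)$. Following Mumford \cite[Ch.~IIIa]{M}, let $u\in\R[x]$ be the monic polynomial with zero divisor $\pi_*E$. Let $v\in\R[x]$ be the polynomial of degree less than $\deg u$ for which $y-v$ vanishes on $E$. Set
\[
\phi:=\frac{y+v}{u}.
\]
For $L=kD$ we simply have $u=1$, $v=0$ and $\phi=y$.

\begin{lemma}\label{sections}
Let $E$ be any real effective divisor on the affine curve that contains no fibre and has degree $g+1-\delta\leq g+1$. The polar divisor of $\phi$ on the affine curve is $E$, and for every integer $a$ the space of real sections of $aD+E$ is
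\[
\PP_a\oplus\PP_{a-\delta}\,\phi .
\]
In particular $E-D$ has no nonzero section, so $\delta(aD+E)=\delta$ for $a\geq0$.
\end{lemma}

\begin{proof}
The zero divisor of $u$ on $X$ is $E+\iota E$, and $y+v$ vanishes on $\iota E$. At an unramified point of $E$ the value of $y+v$ is $2y\neq0$. A ramification point occurs in $E$ at most once; if it does, $y+v$ has a simple zero there and $u$ a double zero. This gives the first claim.

A function whose affine poles are bounded by $E$ has the form $(p_1+qy)/u$, where $p_1,q$ are polynomials and the numerator vanishes on $\iota E$. So $u$ divides $p_1-qv$, and the function is $p+q\phi$ for a polynomial $p$. Over $\infty$, its anti-invariant part $qy/u$ has poles of order $\deg q+\delta$, as does $q\phi$. Hence its poles over $\infty$ are bounded by $aD$ if and only if $\deg q\leq a-\delta$ and $\deg p\leq a$.
\end{proof}

If $a<\delta$, then $|L|=E+\pi^*|\mathcal{O}(a)|$, and we say that $|L|$ is {\it composed with $\pi$}. Reading off the vanishing orders gives
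\begin{equation}\label{composed}
\Inf|L|=\tbinom{N}{2}R_\pi+NE .
\end{equation}
Otherwise $L$ is non-special, and we use the notation
\begin{equation}\label{numbers}
b=a-\delta\geq0,\qquad m=b+1,\qquad N=a+b+2=2m+\delta .
\end{equation}
We let $\nu\in\{0,1\}$ be the common parity of $N$ and $\delta$. For $L=kD$ with $k>g$ we have $m=k-g$ and $N=2k-g+1$.

\medskip
For $E=0$ the next lemma is \cite[Thm 5.7]{BCG}, and the argument is the same.

\begin{lemma}\label{weights}
If $|L|$ is not composed with $\pi$, then $\Inf|L|=\binom{\delta}{2}R_\pi+S$ with $S$ effective. A ramification point has multiplicity $\delta$ in $S$ if it belongs to $E$, and multiplicity $0$ otherwise.
\end{lemma}

\begin{proof}
Let $P$ be the ramification point over $e$. If $P\notin E$, the sections $(x-e)^j$ for $j\leq a$ and $(x-e)^j(\phi-\phi(P))$ for $j\leq b$ have orders $0,2,\dots,2a$ and $1,3,\dots,2b+1$. The weight is $a(a+1)+m^2-\binom N2=\binom\delta2$. If $P\in E$, the sections $(x-e)^j$ and $(x-e)^j\phi$ have orders $1,3,\dots,2a+1$ and $0,2,\dots,2b$. The weight is then larger by $a-b=\delta$.
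\end{proof}

\section{Hankel forms and their signatures}\label{Hankel}

In this section $a,b\geq0$ are arbitrary integers, $N=a+b+2$, and $\phi$ is a real analytic function on an interval. For $x$ in the interval, define a symmetric bilinear form on $\PP_b$ by
\begin{equation}\label{form}
B_x(q,r)=B^{a,b}_x[\phi](q,r):=\Res_{t=x}\frac{q(t)\,r(t)\,\phi(t)}{(t-x)^N}\,dt .
\end{equation}
When $\delta=a-b\geq0$, its matrix in the basis $(t-x)^{b-j}$ is the Hankel matrix
\begin{equation}\label{matrix}
\bigl(c_{\delta+1+j+l}\bigr)_{0\leq j,l\leq b},\qquad c_i=\phi^{(i)}(x)/i!\,.
\end{equation}
Determinants are taken in the monomial basis. The signature $\sig$ is the number of positive eigenvalues minus the number of negative ones.

\begin{lemma}\label{det}
A polynomial $q$ lies in $\ker B_x$ if and only if $q\phi-p=O((t-x)^N)$ for some $p\in\PP_a$. Moreover, $\det B_x$ is a nonzero constant multiple of the Wronskian at $x$ of $1,\dots,t^a,\phi,\dots,t^b\phi$.
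\end{lemma}

\begin{proof}
The numbers $B_x(q,(t-x)^j)$, $0\leq j\leq b$, are the Taylor coefficients of $q\phi$ at $x$ of orders $N-1,\dots,a+1$. This proves the first claim. For the second, make the unimodular change from the powers of $t$ to those of $t-x$. The matrix of Taylor coefficients of the $N$ functions becomes block triangular. Its diagonal blocks are an identity matrix and, up to the order of the columns, the matrix of $B_x$.
\end{proof}

The kernel of $B_x$ can be large. Nevertheless the signature never jumps by more than it does at a simple zero of the determinant. This is what will produce {\it distinct} inflection points. The proof starts with the usual reduction of a Pad\'e approximant to lowest terms.

\begin{prop}\label{jump}
Suppose that $\phi$ is not a rational function. As $x$ crosses a point $x_0$, the signature of $B_x$ changes by $\pm2$ if $\det B_x$ has odd order at $x_0$, and it is unchanged otherwise.
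\end{prop}

\begin{proof}
By Lemma~\ref{det}, $\det B_x$ is not identically zero. Its sign is given by the parity of the number of negative eigenvalues. So it suffices to show that the signature changes by at most $2$. We may assume that $x_0=0$ and that $B_0$ is degenerate.

\medskip
Choose $p\in\PP_a$ and $0\neq q\in\PP_b$ with $q\phi-p=O(t^N)$. Write $(p,q)=h\cdot(p_*,q_*)$ with $p_*,q_*$ coprime. With the convention $\deg0=-\infty$, put
\[
\ell=1+\min(a-\deg p_*,\ b-\deg q_*).
\]
Then $\deg h<\ell\leq b+1$, so $q_*\phi-p_*$ vanishes at $0$ to order greater than $N-\ell>0$. By coprimality $q_*(0)\neq0$, and we normalize $q_*(0)=1$. Thus
\[
\phi=\frac{p_*}{q_*}+\chi,\qquad \chi=\gamma t^M+O(t^{M+1}),\qquad\gamma\neq0,\quad M>N-\ell .
\]
Let $B_x=C_x+G_x$ be the corresponding decomposition.

\medskip
The subspace $U=q_*\PP_{\ell-1}$ lies in $\ker C_x$ for all small $x$, by Lemma~\ref{det}. In fact $\ker C_0=U$. Indeed, suppose $q_1p_*/q_*-p_1=O(t^N)$ with $p_1\in\PP_a$ and $q_1\in\PP_b$. Then the polynomial $q_1p_*-p_1q_*$, of degree less than $N$, is zero, which forces $q_1\in U$. Since $q_*(0)\neq0$, the space $U'=t^\ell\PP_{b-\ell}$ is a complement of $U$, and $C_0$ is nondegenerate on it.

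\medskip
Put $\omega=(M-N+1)/2$, so that $\omega+\ell>0$. For $x\neq0$ use the basis
\[
f_j=|x|^{-\omega}q_*(t)\,(t/x-1)^j,\qquad0\leq j<\ell,
\]
of $U$. Substitute $t=x(1+z)$ in \eqref{form}. For fixed $r,r'\in U'$ we find, as $x\to0$,
\begin{gather*}
G_x(f_j,f_l)=\gamma\,(\sgn x)^{M-N+1}\binom{M}{N-1-j-l}+o(1),\\
G_x(f_j,r)=O(|x|^{\omega+\ell}),\qquad G_x(r,r')=O(|x|^{2\omega+2\ell}).
\end{gather*}
So from either side of $0$ the Gram matrix of $B_x$ converges to $(\pm\gamma T)\oplus C_0|_{U'}$, where $T=\bigl(\binom{M}{N-1-j-l}\bigr)_{0\leq j,l<\ell}$. It remains to show that $T$ is nondegenerate, of signature $0$ or $1$.

\medskip
For $0\leq s\leq1$, define $T_s$ by replacing each $\binom Mi$ with the coefficient of $z^i$ in
\[
(s+z)^{N-\ell}(1+sz)^{M-N+\ell}.
\]
For $s>0$ this coefficient is $s^{N-\ell}$ times the $i$-th elementary symmetric function of $M$ positive numbers. By the dual Jacobi--Trudi identity \cite[I.(3.5)]{Mac}, $\det T_s$ is a nonzero multiple of the Schur polynomial of the rectangle with $N-\ell$ rows of length $\ell$, evaluated at these numbers. This value is positive because $N-\ell\leq M$. Finally, $T_0$ has ones on the antidiagonal and zeros elsewhere. Hence every $T_s$ is nondegenerate, and $\sig T=\sig T_0\in\{0,1\}$.
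\end{proof}

The next lemma will allow us to pass through the poles of $\phi$. It is not needed for the series $|kD|$.

\begin{lemma}\label{reciprocal}
Suppose that $\delta=a-b\geq0$ has parity $\nu\in\{0,1\}$ and that $\phi(x)\neq0$. Then
\[
\sig B_x^{a,b}[\phi]+\sig B_x^{b,a}[1/\phi]=\nu\,\sgn\phi(x).
\]
\end{lemma}

\begin{proof}
Put $z=t-x$ and $\widetilde B=B_x^{b,a}[1/\phi]$, a form on $\PP_a$. On $Y=z^{b+1}\PP_{\delta-1}$ its matrix has $1/\phi(x)$ along the antidiagonal and zeros on one side of it. So $\widetilde B|_Y$ is nondegenerate, of signature $\nu\sgn\phi(x)$.

For $q\in\PP_b$, let $p\in\PP_a$ be the Taylor polynomial of $q\phi$ at $x$. Then $p/\phi=q+O(z^{a+1})$, which shows that $p\in Y^\perp$. The map $q\mapsto p$ is injective, hence an isomorphism from $\PP_b$ onto $Y^\perp$. Furthermore
\[
p^2/\phi-2pq+q^2\phi=(p-q\phi)^2/\phi=O(z^N),\qquad\deg pq\leq N-2 .
\]
Taking the coefficient of $z^{N-1}$ gives $\widetilde B(p,p)=-B_x(q,q)$.
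\end{proof}

For upper bounds we use a standard fact about monotone families.

\begin{lemma}\label{monotone}
Let $T_x$ be a real analytic family of quadratic forms on $\R^\ell$, parametrized by an open interval. If $\partial_xT_x$ is positive definite on $\ker T_x$ for every $x$, then $\det T_x$ has at most $\ell$ zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
Near $x_0$, split off a nondegenerate block. The Schur complement on $K=\ker T_{x_0}$ is $(x-x_0)\,\partial_xT_{x_0}|_K+O((x-x_0)^2)$. So the determinant has order $\dim K$ at $x_0$, and the number of positive eigenvalues increases there by $\dim K$.
\end{proof}

\section{Inflection along an oval}\label{Lower}

Let $X$ have a real ramification point, and let $|L|$ be a complete real series that is not composed with $\pi$. We use the notation \eqref{numbers}. Choose the coordinate so that $\infty\notin\pi(X(\R))\cup\pi(E)$. An oval $O$ then lies over an interval $[e_1,e_2]$. On its two halves $\phi$ is given by
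\[
\phi_\pm=\frac{\pm\sqrt f+v}{u},
\]
and neither function is rational. Put $B_x^\pm=B_x^{a,b}[\phi_\pm]$.

For $j=1,2$, let $\sigma_j$ be the sign of $u$ just inside the interval at $e_j$. Let $\theta_j=-1$ if the ramification point over $e_j$ belongs to $E$, and $\theta_j=1$ otherwise. The roots of $u$ in $(e_1,e_2)$ correspond, with multiplicities, to the other points of $E$ on $O$. Therefore
\begin{equation}\label{parity}
(-1)^{c_O(L)}=\sigma_1\sigma_2\theta_1\theta_2 .
\end{equation}

\begin{lemma}\label{ends}
The forms $B^\pm_x$ are definite near both ends of the interval. More precisely,
\[
\sig B_x^\pm=\pm(-1)^\delta\theta_1\sigma_1m\ \text{ near }e_1,\qquad\sig B_x^\pm=\mp\,\theta_2\sigma_2m\ \text{ near }e_2 .
\]
\end{lemma}

\begin{proof}
Let $e=e_j$ and $\lambda=\theta_j/2$. The function $v/u$ is regular at $e$, because a root of $u$ at $e$ is simple and is also a root of $v$. The function $\sqrt f/u$ is $|x-e|^\lambda$ times an analytic function that does not vanish at $e$. So for $i\geq1$ the Taylor coefficients of $\phi_\pm$ satisfy
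\[
c_i=\pm\frac{\sqrt{f(x)}}{u(x)}\,(x-e)^{-i}\Bigl(\binom\lambda i+o(1)\Bigr)\qquad(x\to e).
\]
By Euler's beta integral,
\[
\binom\lambda i=(-1)^{i-1}\frac{\theta_j}{\pi}\int_0^1s^{i-1-\lambda}(1-s)^\lambda\,ds .
\]
Multiply the $l$-th row and column of \eqref{matrix} by $(e-x)^l$. The result is
\[
\pm(-1)^\delta\,\frac{\theta_j}{\pi}\,\frac{\sqrt{f(x)}}{u(x)}\,(x-e)^{-\delta-1}
\]
times a matrix that tends to the moment matrix of the measure $s^{\delta-\lambda}(1-s)^\lambda ds$ on $[0,1]$. That moment matrix is positive definite, and the signs follow.
\end{proof}

\begin{thm}\label{lower}
Write $\Inf|L|=\binom\delta2R_\pi+S$. If $c_O(L)=\nu$, then at least $2m+\nu$ distinct points of $O$ have odd multiplicity in $S$. Consequently every oval satisfies
\begin{equation}\label{bound}
\deg_O\Inf|L|\ \geq\ \delta(\delta-1)+
\begin{cases}
2m+\nu&\text{if }c_O(L)=\nu,\\
0&\text{otherwise.}
\end{cases}
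\end{equation}
\end{thm}

\begin{proof}
Consider the function
\[
\Sigma(x)=\sig B_x^+-\sig B_x^--\nu\,\sgn u(x),
\]
which is locally constant outside a finite subset of $(e_1,e_2)$. We claim that its jump at any $x_0$ is, in absolute value, at most twice the number of points of odd weight over $x_0$.

If $u(x_0)\neq0$, this follows from Lemma~\ref{det} and Proposition~\ref{jump}. Otherwise exactly one of $\phi_\pm$ has a pole at $x_0$. Since $\phi_+-\phi_-=2\sqrt f/u$, that branch $\phi_\pm$ has the sign of $\pm u$ near $x_0$. By Lemma~\ref{reciprocal}, near $x_0$ we then have
\[
\Sigma=-\sig B_x^{b,a}[1/\phi_+]-\sig B_x^-\qquad\text{or}\qquad\Sigma=\sig B_x^++\sig B_x^{b,a}[1/\phi_-],
\]
respectively. At the pole, $\phi$ is a local generator of $L$, and in this trivialization the space of sections is $\PP_b\oplus\PP_a\phi^{-1}$. So Lemma~\ref{det} and Proposition~\ref{jump} apply again, and the claim is proved.

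\medskip
By Lemma~\ref{ends}, the values of $\Sigma$ near $e_1$ and near $e_2$ are
\[
(-1)^\delta\theta_1\sigma_1(2m+\nu\theta_1)\qquad\text{and}\qquad-\theta_2\sigma_2(2m+\nu\theta_2).
\]
If $c_O(L)=\nu$, then \eqref{parity} gives $(-1)^\delta\theta_1\sigma_1=\theta_2\sigma_2$. The two values therefore differ by $4m+\nu(\theta_1+\theta_2)$. Hence there are at least
\[
2m+\nu-\nu\cdot\#\{j:\theta_j=-1\}
\]
points of odd weight over the open interval. If $\nu=1$ and $\theta_j=-1$, the ramification point over $e_j$ has the odd multiplicity $\delta$ in $S$, by Lemma~\ref{weights}. This proves the first assertion. The second follows because $O$ contains two ramification points.
\end{proof}

\begin{rem}
The curves $y^2=f$ and $y^2=-f$ are isomorphic over $\C$ by a map that preserves $x$. So for odd $g$, between {\it any} two consecutive real roots of $f$ there are at least $k-g$ distinct $x$-coordinates of inflection points of $|kD|$.
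\end{rem}

\section{Construction of minimally inflected curves}\label{Construction}

After rescaling, a very small oval looks like the circle $\xi=\cos\vt$, $\vt\in\R/2\pi\mathbb{Z}$. We first study the series that arise on this circle in the limit. Keep the notation \eqref{numbers}, fix $\lambda\in\R$, and put
\[
\Phi_0=\sin\vt+\lambda\cos\vt,\qquad\Phi_1=\frac{1+\sin\vt}{\cos\vt}.
\]
For $c\in\{0,1\}$, let $V_c$ be the space of functions $p(\xi)+q(\xi)\Phi_c$ with $p\in\PP_a$ and $q\in\PP_b$. The only pole of $\Phi_1$ is $\vt=\pi/2$. The weight of $V_1$ there is computed after multiplication by $\xi$.

\begin{lemma}\label{model}
The total weight of $V_c$ on the circle is at most $\delta(\delta-1)+2m+\nu$ if $c=\nu$, and it is $\delta(\delta-1)$ otherwise.
\end{lemma}

\begin{proof}
At $\vt=0$ and $\vt=\pi$ we have $d\Phi_c/d\vt\neq0$. So each of these points has weight $\binom\delta2$, as in Lemma~\ref{weights}. On the two open half-circles we use the coordinate $x=\xi\in(-1,1)$ and the forms $B^\pm_x$ attached to $\Phi_c$.

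The function $h(t)=\sqrt{1-t^2}$ is holomorphic off the real rays $|s|\geq1$. Its boundary values there from above and below are $\mp\sqrt{-1}\,\sgn(s)\sqrt{s^2-1}$. The function $\psi=(1-h)/t$ is holomorphic on the same domain. For $q\in\PP_b$, Cauchy's theorem gives
\begin{align}
\Res_{t=x}\frac{q^2h\,dt}{(t-x)^i}&=-\frac1\pi\int_{|s|>1}\frac{q(s)^2\sgn(s)\sqrt{s^2-1}}{(s-x)^i}\,ds&&(i\geq2b+3),\label{int0}\\
\Res_{t=x}\frac{q^2\psi\,dt}{(t-x)^i}&=\frac1\pi\int_{|s|>1}\frac{q(s)^2\sqrt{s^2-1}}{|s|\,(s-x)^i}\,ds&&(i\geq2b+2).\label{int1}
\end{align}
As forms in $q$, the first is negative definite for odd $i$, and the second is positive definite for even $i$. Note also that $\partial_xB_x$ is obtained from \eqref{form} by raising the exponent to $N+1$ and multiplying by $N$.

\medskip
Let $c=0$. The branches of $\Phi_0$ are $\pm h+\lambda t$, and the term $\lambda t$ has no effect on the residue when $i\geq2b+3$. If $N$ is odd, \eqref{int0} with $i=N$ shows that $B_x^\pm$ is definite, so there are no further inflection points. If $N$ is even, \eqref{int0} with $i=N+1$ shows that $\partial_xB_x^\pm$ is definite. Each half-circle then has weight at most $m$, by Lemma~\ref{monotone}.

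\medskip
Let $c=1$. The lower branch of $\Phi_1$ is $\psi$ and the upper branch is $2/t-\psi$. Thus
\[
B_x^+(q,q)=-B_x^-(q,q)-2(-x)^{-N}q(0)^2 .
\]
The weights on the upper half-circle are the orders of $x^N\det B_x^+$. Taking a Schur complement shows that this function is a nonzero constant multiple of the determinant of the form
\[
T_x(q,w)=B_x^-(q,q)+2w\,q(0)-\tfrac12(-x)^Nw^2\qquad\text{on }\PP_b\oplus\R .
\]
If $N$ is even, $B_x^-$ is positive definite by \eqref{int1}, and its Schur complement in $T_x$ is negative. So neither half-circle has an inflection point.

If $N$ is odd, $\partial_xB_x^-$ is positive definite, and $\partial_xT_x=\partial_xB_x^-+\frac N2x^{N-1}w^2$. A nonzero vector $(q,w)$ of $\ker T_x$ has $q\neq0$, so $\partial_xT_x$ is positive definite on $\ker T_x$. By Lemma~\ref{monotone}, the lower half-circle has weight at most $m$ and the upper one at most $m+1$.
\end{proof}

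The divisor $E$ has a point on every oval where $L$ is odd. So $g+1-\delta-\sum_Oc_O(L)$ is even and non-negative. There is no other restriction, and \eqref{bound} is always optimal.

\begin{thm}\label{sharp}
Let $g,m\geq1$, $1\leq n\leq g+1$, $\delta\geq0$ and $c_1,\dots,c_n\in\{0,1\}$. Suppose that $g+1-\delta-\sum_jc_j=2\ell$ with $\ell$ a non-negative integer. Then there is a real hyperelliptic curve of genus $g$ with real ramification points and ovals $O_1,\dots,O_n$, and a real line bundle $L$ with invariants $m$, $\delta$ and $c_{O_j}(L)=c_j$, for which equality holds in \eqref{bound} on every oval.
\end{thm}

\begin{proof}
Fix a positive separable polynomial $G$ of degree $2(g+1-n)$. For small $\ep>0$, let $X_\ep$ be the curve $y^2=f_\ep(x)$, where
\[
f_\ep=-G(x)\prod_{j=1}^n\bigl((x-j)^2-\ep^2\bigr).
\]
Its ovals $O_j$ lie over the intervals $|x-j|\leq\ep$.

Fix $\ell$ distinct points of the upper half-plane that are not roots of $G$. Over each, choose a point of $X_\ep$ that depends continuously on $\ep\geq0$. Let $E$ be the sum of these points, their complex conjugates, and the points $(j,\sqrt{f_\ep(j)})$ for which $c_j=1$. Put $a=m-1+\delta$ and $L=aD+E$. By Lemma~\ref{sections}, $L$ has the required invariants. The polynomial $u$ is separable and independent of $\ep$. By Lagrange interpolation, $v=v_\ep$ tends to a limit $v_0$.

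\medskip
Near $x=j$, write $f_\ep=(\ep^2-(x-j)^2)A_\ep(x)^2$ with $A_\ep(j)>0$. The functions $A_\ep$ are holomorphic on a fixed disc and converge to $A_0$, with $A_0(j)>0$. The oval $O_j$ is parametrized by
\[
x=j+\ep\cos\vt,\qquad y=\ep A_\ep(x)\sin\vt .
\]
The following limits are uniform on a complex strip around the real $\vt$-axis. If $c_j=0$, then
\[
\frac1\ep\Bigl(\phi-\frac{v_\ep(j)}{u(j)}\Bigr)\longrightarrow\frac{A_0(j)}{u(j)}\sin\vt+\Bigl(\frac{v_0}{u}\Bigr)'(j)\cos\vt .
\]
If $c_j=1$, then $v_\ep(j)=\ep A_\ep(j)$, the only pole of $\phi$ in the strip is $\vt=\pi/2$ modulo $2\pi$, and
\[
\phi\cos\vt\longrightarrow\frac{A_0(j)(1+\sin\vt)+v_0'(j)\cos\vt}{u'(j)} .
\]
Since $b\leq a$, the space $\PP_a\oplus\PP_b\phi$ is unchanged by invertible affine substitutions in $x$ and in $\phi$. So along $O_j$ it has a basis that converges to a basis of $V_{c_j}$, for a suitable $\lambda$. By semicontinuity and Lemma~\ref{model}, for small $\ep$ the weight of every $O_j$ is at most the right-hand side of \eqref{bound}. Theorem~\ref{lower} gives equality.
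\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply Theorems~\ref{lower} and \ref{sharp} with $\delta=g+1$, $m=k-g$ and all $c_j=0$. Here $\nu=0$ exactly when $g$ is odd. By Lemma~\ref{weights}, $S$ contains no ramification point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
If $|L|$ is not composed with $\pi$, the lower bound follows from \eqref{bound}, because $\delta(\delta-1)+\nu\geq\delta$. If it is composed with $\pi$, then \eqref{composed} gives weight at least $N(N-1)+Nc_O(L)$ on $O$. This is at least $N$ when $c_O(L)\equiv N\pmod 2$.

For the converse, write $N=d-g+1=2m+\nu$ and apply Theorem~\ref{sharp} with $\delta=\nu$. The number $g+1-\nu-\sum_jc_j$ is even and at least $-1$, so it is non-negative.
\end{proof}

\begin{rem}
For $L=kD$, the dichotomy in Lemma~\ref{model} is a form of a theorem of Karlin and Szeg\H{o} \cite{KS}. The Wronskian of $g$ consecutive orthogonal polynomials, starting in degree $m$, has no real zero for even $g$ and $m$ simple real zeros for odd $g$. The relevant polynomials here are the Chebyshev polynomials of the second kind.
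\end{rem}

\section{Curves without real ramification points}\label{Unramified}

From now on $f$ is positive on $\R$. We begin with the two cases in which $|kD|$ is forced to have real inflection points.

\begin{prop}\label{forced}
If $g$ is odd, each of the two ovals contains at least $g+3$ distinct inflection points of $|(g+1)D|$. If $g=1$, then $|kD|$ has $4k$ real inflection points for even $k$ and none for odd $k$.
\end{prop}

\begin{proof}
The second statement is a case of the theorem of \cite{G} recalled in the introduction, since $c_O(kD)\equiv k$ on both ovals.

For the first, choose the coordinate so that no inflection point lies over $\infty$. By \eqref{matrix}, the real inflection points are the points over the zeros of $(\sqrt f)^{(g+2)}$. As $g+1$ is even, we can write $\sqrt f=p+\chi$, where $p\in\PP_{g+1}$ and $\chi=\gamma/x+O(x^{-2})$ is analytic on $\R\mathbb{P}^1$. If $\gamma=0$, the section $y-p$ would vanish to order at least $g+3=N$ at a point over $\infty$. So $\gamma\neq0$, and $\chi$ has a zero in $\R$. The function $\chi$ and all its derivatives tend to $0$ at $\pm\infty$. By Rolle's theorem, $\chi^{(j)}$ has at least $j+1$ distinct real zeros. Now take $j=g+2$.
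\end{proof}

\begin{prop}\label{evengenus}
Let $g$ be even and $k>g$. There is a curve of genus $g$ with no real ramification point, and a real point $Q$ on it, such that neither $|kD|$ nor $|kD-Q|$ has a real inflection point.
\end{prop}

\begin{proof}
Put $F(\vt)=f(\tan\vt)\cos^{2g+2}\vt$ and $b=k-g-1$. The oval is parametrized by $x=\tan\vt$ and $y=\sqrt F/\cos^{g+1}\vt$, with $\vt\in\R/2\pi\mathbb{Z}$. After multiplication by $\cos^k\vt$, the sections of $kD$ form the space $\mathcal{T}_k+\sqrt F\,\mathcal{T}_b$. Here $\mathcal{T}_j$ is the space of forms of degree $j$ in $\cos\vt$ and $\sin\vt$. We will take a separable $f$ close to $(1+x^2)^{g+1}$, so by semicontinuity it suffices to treat $F=1$.

Since $k-b$ is odd, $V=\mathcal{T}_k+\mathcal{T}_b$ is spanned over $\C$ by $N=2k-g+1$ exponentials with distinct frequencies. Its Wronskian vanishes nowhere, which settles $|kD|$. It follows that $Q$ is not an inflection point of $V(-Q)$. It also follows that at each point only one element of $V$, up to scale, vanishes to order $N-1$. We must show that this element has no other zero. As $V$ is translation invariant, we may take the point to be $\vt=0$. Consider
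\[
P(s)=\int_s^1(\tau-s)^b(1-\tau^2)^{g/2}\,d\tau .
\]
This is a polynomial of degree $k$ whose $(b+1)$-st derivative is even. So its monomials of degree greater than $b$ have the parity of $k$, and $P(\cos\vt)\in V$. This function vanishes to order $2b+2+g=N-1$ at $\vt=0$, and it is positive elsewhere on the circle.
\end{proof}

In odd genus we let the non-real branch points collide in pairs, at carefully matched rates.

\begin{prop}\label{oddgenus}
Let $g\geq3$ be odd, $m\geq1$ and $\nu\in\{0,1\}$. Consider series $|aD+E_0+\nu Q|$ with invariant $m$ on curves of genus $g$ without real ramification points. Here $Q$ is a real point, and $E_0$ is either $0$ or a pair of complex conjugate ramification points. For either kind of $E_0$, there is such a series with
\begin{enumerate}
\item at most $2N$ real inflection points, if $\nu=0$ and $m=1$;
\item no real inflection point, if $\nu=0$ and $m\geq2$;
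\item at most one real inflection point, if $\nu=1$ and $m\geq4$ is even.
\end{enumerate}
\end{prop}

\begin{proof}
Note that $\delta=g+1-\deg E_0-\nu$ and $N=2m+\delta$ have parity $\nu$. Let $\alpha_1=\overline{\alpha_2}=\tau\sqrt{-1}$ and $\alpha_3=\overline{\alpha_4}=1+\tau\sqrt{-1}$. As $\tau\to0$, the polynomial
\[
Z(x)=\sum_{j=1}^4(\alpha_j-x)^N
\]
tends to $\pm2(x^N+(x-1)^N)$. We fix $0<\tau<1$ so small that $Z$ has exactly $\nu$ real zeros, counted with multiplicity.

Take small nonzero complex numbers $\ep_1=\overline{\ep_2}$ and $\ep_3=\overline{\ep_4}$. Let $r_j(t)\sim t$ be the branch of $\sqrt{(t-\alpha_j)^2-\ep_j^2}$ that is holomorphic off the segment $I_j=[\alpha_j-\ep_j,\alpha_j+\ep_j]$. Put
\[
y(t)=(1+t^2)^{(g-3)/2}\,r_1r_2r_3r_4,\qquad f=y^2 .
\]
Then $y>0$ on $\R$. Let $Q=(0,y(0))$. If $E_0\neq0$, let it lie over $\alpha_3-\ep_3$ and $\alpha_4-\ep_4$. For $g>3$ the polynomial $f$ is not separable. This is harmless: at the end we replace its factor $(1+t^2)^{g-3}$ by a nearby separable polynomial and use semicontinuity.

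\medskip
On the two ovals we have $\phi_\pm=\pm y/u+\nu\gamma/t$. Here, for $\nu=1$, the number $\gamma$ is the residue of $y/u$ at $0$, and it has a nonzero limit as the $\ep_j$ tend to $0$. The integrand in \eqref{form} is $O(t^{-2})$ at infinity. Collapsing the contour onto the segments gives
\begin{equation}\label{cuts}
B_x^\pm(q,r)=\pm\int\frac{qr\,d\mu(t)}{(t-x)^N}-(1\pm1)\,\nu\gamma\,(-x)^{-N}q(0)r(0).
\end{equation}
On $I_j$, parametrized by $t=\alpha_j+\ep_js$, the complex measure $\mu$ is
\[
d\mu=\frac{\ep_j^2}{\pi}\,\frac{y}{u\,r_j}\sqrt{1-s^2}\,ds=\ep_j^{\kappa_j}\bigl(w_j+o(1)\bigr)(1+s)^{\kappa_j-2}\sqrt{1-s^2}\,ds .
\]
Here $\kappa_j=1$ if $u$ vanishes at $\alpha_j-\ep_j$, and $\kappa_j=2$ otherwise. The constants $w_1=\overline{w_2}$ and $w_3=\overline{w_4}$ are nonzero.

Let $H_\ell[\mu](x)$ be the determinant of the form $\int qr\,(t-x)^{-N}d\mu$ on $\PP_{\ell-1}$. By \eqref{cuts}, $\det B^-_x=\pm H_m[\mu]$. If $\nu=0$, then also $\det B_x^+=H_m[\mu]$. If $\nu=1$, the weights on the oval through $Q$ are the orders of
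\begin{equation}\label{withpole}
x^N\det B_x^+=2\gamma\,H_{m-1}[t^2\mu]+x^NH_m[\mu].
\end{equation}
Over $\infty$, the transformation rule for Wronskians shows that the weight is the order of $x^{Nm}\det B_x^\pm$. Accordingly we regard $H_\ell$ as a section of $\mathcal{O}(-N\ell)$ and count its zeros on $\R\mathbb{P}^1$.

\medskip
Heine's formula \cite[\S2.2]{Sz} reads
\[
H_\ell[\mu]=\frac1{\ell!}\int\prod_{i<l}(t_i-t_l)^2\prod_{i=1}^\ell\frac{d\mu(t_i)}{(t_i-x)^N}.
\]
Sort the terms by the number $n_j$ of variables that lie on $I_j$. With $\mathbf{n}=(n_1,\dots,n_4)$, we obtain
\begin{equation}\label{heine}
H_\ell[\mu]=\sum_{n_1+\dots+n_4=\ell}\bigl(K_{\mathbf{n}}+o(1)\bigr)\prod_{j=1}^4\ep_j^{\,n_j(n_j-1+\kappa_j)}(\alpha_j-x)^{-Nn_j},
\end{equation}
uniformly on a neighbourhood of $\R\mathbb{P}^1$ in $\C\mathbb{P}^1$. The constant $K_{\mathbf{n}}$ is a positive multiple of $\prod_jw_j^{n_j}\prod_{j<l}(\alpha_j-\alpha_l)^{2n_jn_l}$, so it is nonzero. Exchanging $n_1$ with $n_2$ and $n_3$ with $n_4$ conjugates it. The same statements hold for $t^2\mu$, with other constants.

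\medskip
Given an integer $p\geq1$ and $\zeta_1,\zeta_3\in\C^*$, put
\[
\ep_1=\zeta_1\rho,\qquad\ep_3=\zeta_3\rho^{2p/\kappa_3},\qquad\rho\to0^+ .
\]
Raising $n_j$ from $i-1$ to $i$ increases the exponent of $\rho$ in \eqref{heine} by $2i$ if $j\leq2$, and by $2p+4p(i-1)/\kappa_3$ if $j\geq3$. The dominant terms are found by selecting the $\ell$ smallest of these increments. There are $2p-2$ increments less than $2p$, and four equal to $2p$. Put $\mathbf{n}^*=(p,p,1,1)$, and let $\mathbf{e}_j$ be the unit vectors. By semicontinuity, the following hold for small $\rho$.

\begin{itemize}
\item[(a)] If $\ell=1$ and $p=2$, the dominant terms are $\mathbf{e}_1$ and $\mathbf{e}_2$. Their sum has a numerator of degree at most $N$, so $H_1$ has at most $N$ zeros on $\R\mathbb{P}^1$.
\item[(b)] If $\ell=2p+2$, the only dominant term is $\mathbf{n}^*$. If $\ell=p=2$, the only one is $\mathbf{e}_1+\mathbf{e}_2$. In both cases $H_\ell$ has no zero on $\R\mathbb{P}^1$.
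\item[(c)] If $\ell=2p+1$, the dominant terms are the four vectors $\mathbf{n}^*-\mathbf{e}_j$. Choose $\zeta_1$ and $\zeta_3$ with
\[
\zeta_1^{2p}=K_{\mathbf{n}^*-\mathbf{e}_1},\qquad\zeta_3^{\kappa_3}=K_{\mathbf{n}^*-\mathbf{e}_3}.
\]
The four terms then add up to a nonzero constant multiple of
\[
Z(x)\prod_j(\alpha_j-x)^{-Nn_j^*}.
\]
So $H_\ell$ has at most $\nu$ zeros on $\R\mathbb{P}^1$.
\end{itemize}

Statements (1) and (2) follow by taking $\ell=m$. For (3), write $m=2p+2$, and choose $\zeta_1,\zeta_3$ as in (c) for the measure $t^2\mu$. By (b), the oval not containing $Q$ has no inflection point. In \eqref{withpole} the second summand has higher order in $\rho$ than the first. So by (c) the oval through $Q$ has at most one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For even $g$, both parts follow from Proposition~\ref{evengenus}; there is one oval, so the parity is determined by the degree. For odd $g$, part (1) follows from Proposition~\ref{forced} and from Proposition~\ref{oddgenus} with $E_0=0$ and $\nu=0$.

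Now let $g\geq3$ be odd and $d\geq2g+4$. The series in Proposition~\ref{oddgenus} has degree
\[
d=2m+2g-\deg E_0-\nu .
\]
If $d$ is even, both kinds of $E_0$ give $m\geq2$. The resulting divisors $\frac d2D$ and $(\frac d2-1)D+E_0$ realize the two possible choices of parities.

If $d$ is odd, one kind of $E_0$ gives an even $m\geq4$, and $\iota$ exchanges the two possible choices of parities. At least one inflection point is real, because the real divisor $\Inf|L|$ has odd degree $gN^2$.
\end{proof}

Theorems~\ref{A} and \ref{C} settle the minimum for $|kD|$, $k>g$, on all real hyperelliptic curves. For other complete series, we have not treated curves without real ramification points in all degrees below $2g+4$. We have also not addressed the maximal number of real inflection points.

\begin{thebibliography}{BCG}

\bibitem[A]{A} V. I. Arnold, {\it The Sturm theorems and symplectic geometry}, Funct. Anal. Appl. {\bf 19} (1985), 251--259.

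\bibitem[BCG]{BCG} I. Biswas, E. Cotterill and C. Garay L\'opez, {\it Real inflection points of real hyperelliptic curves}, arXiv:1708.08400.

\bibitem[Ca]{Ca} D. G. Cantor, {\it On the analogue of the division polynomials for hyperelliptic curves}, J. Reine Angew. Math. {\bf 447} (1994), 91--145.

\bibitem[CDH]{CDH} E. Cotterill, I. Darago and C. Han, {\it Arithmetic inflection formulae for linear series on hyperelliptic curves}, arXiv:2010.01714.

\bibitem[CG]{CG} E. Cotterill and C. Garay L\'opez, {\it Real inflection points of real linear series on an elliptic curve}, arXiv:1804.06524.

\bibitem[G]{G} C. Garay L\'opez, {\it Tropical intersection theory, and real inflection points of real algebraic curves}, Ph.D. thesis, Universit\'e Pierre et Marie Curie, 2015.

\bibitem[GH]{GH} B. H. Gross and J. Harris, {\it Real algebraic curves}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 14} (1981), 157--182.

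\bibitem[KS]{KS} S. Karlin and G. Szeg\H{o}, {\it On certain determinants whose elements are orthogonal polynomials}, J. Analyse Math. {\bf 8} (1960/61), 1--157.

\bibitem[Mac]{Mac} I. G. Macdonald, {\it Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[M]{M} D. Mumford, {\it Tata lectures on theta II}, Progr. Math. {\bf 43}, Birkh\"auser, 1984.

\bibitem[Sz]{Sz} G. Szeg\H{o}, {\it Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ. {\bf 23}, 1975.

\end{thebibliography}

\end{document}
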